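\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{On advection-diffusion homogenization in the presence of local defects: a direct proof of the central estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Blanc, Le Bris and Lions base their homogenization theory for $-a_{ij}\partial_{ij}u+b_j\partial_ju=f$, with periodic coefficients perturbed by a local defect, on a bound for $\nabla u$ and $D^2u$ in $L^{q^*}(\RR^d)$. We give a short proof of this bound for $d\geq3$ and $1<q<d$. The periodic case follows from an energy inequality and the invariance of the operator under lattice translations. A one-line identity then reduces the defect to the Fredholm alternative. We use neither the Avellaneda-Lin theory nor a continuation argument. The proof needs no centering condition on the drift, and it allows defects in the critical space $L^d$. The corrector and the invariant measure follow.
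\end{abstract}

\section{Introduction}
\label{sec:intro}

This article concerns the estimate that underlies the homogenization of
\begin{equation}
\label{eq:eps}
-a_{ij}(x/\varepsilon)\,\partial_{ij}u^\varepsilon+\varepsilon^{-1}b_j(x/\varepsilon)\,\partial_ju^\varepsilon=f
\end{equation}
in a periodic medium that contains a local defect. The dimension is $d\geq3$, and
\begin{equation}
\label{eq:split}
a=a^{per}+\tilde a,\qquad b=b^{per}+\tilde b,
\end{equation}
where $a^{per}$ and $b^{per}$ are $\ZZ^d$-periodic and
\begin{equation}
\label{eq:hyp}
\left\{
\begin{array}{l}
a\text{ and }a^{per}\text{ are symmetric and uniformly elliptic},\\
a^{per},\ b^{per},\ \tilde a,\ \tilde b\text{ are bounded and uniformly H\"older continuous},\\
\tilde a\in L^r(\RR^d),\quad \tilde b\in L^s(\RR^d),\quad 1\leq r,s<+\infty.
\end{array}
\right.
\end{equation}
We write
$$
L=-a_{ij}\partial_{ij}+b_j\partial_j,\qquad L_0=-a^{per}_{ij}\partial_{ij}+b^{per}_j\partial_j,\qquad K=L-L_0 .
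$$

Blanc, Le Bris and Lions treated such media in divergence form in \cite{milan,cpde}, in non-divergence form without drift in \cite{BLL1}, and in the form \eqref{eq:eps} in \cite{BLL}. The main result of \cite{BLL}, Proposition 2.1 there, is an estimate for $Lu=f$ on $\RR^d$. Its proof starts from the periodic case, where it uses the Avellaneda-Lin theory \cite{AL87,AL91}, a pointwise bound on the gradient of the Green function, and convolution in Lorentz spaces. It then proceeds by continuation along $L_0+tK$. Closedness is obtained by concentration-compactness, and uniqueness by an iteration on Lebesgue exponents. Huang and Ma \cite{HM} recently covered the case $d=2$, also by continuation. We know of no other proof for $d\geq3$.

\medskip

Our aim is to replace both parts of this argument by elementary ones. For the periodic part, an energy inequality bounds the differences $u(\cdot+z)-u$, $z\in\ZZ^d$, and an estimate on the torus converts these differences into derivatives. This produces an inverse $S$ of $L_0$. For the defect, we must invert $LS=I+KS$. The obstacle is that $K$ is of second order, so that $KS$ is not compact in general. It is removed by the identity
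\begin{equation}
\label{eq:key}
(I+KS)(L_0+1)=(L+1)+KS .
\end{equation}
Here $L_0+1$ and $L+1$ are invertible, and the last $KS$ acts on functions that have two derivatives, on which it \emph{is} compact. Hence $I+KS$ obeys the Fredholm alternative.

Several ingredients are borrowed. The use of lattice differences for periodic equations is due to Moser and Struwe \cite{MS}. Armstrong, Kuusi and Smart \cite{AKS} used it to reprove the Lipschitz estimate of Avellaneda and Lin. The first case of Step 1 below is a classical computation, in the manner of Boccardo and Gallou\"et \cite{BG}. Passing from one exponent to another by density and index is a standard device of Fredholm theory. The use of the maximum principle for exponents below $d/2$, and the way the corrector and the invariant measure are derived from the estimate, come from \cite{BLL}.

\medskip

Section~\ref{sec:estimate} contains the estimate, its proof and the construction of the corrector. Section~\ref{sec:adjoint} deduces the invariant measure. Section~\ref{sec:homog} recalls how that measure is used for \eqref{eq:eps}.

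\section{The central estimate}
\label{sec:estimate}

We denote by $\|\cdot\|_t$ the norm of $L^t=L^t(\RR^d)$ and by $t'$ the conjugate exponent. For $t<d$ we set $1/t^*=1/t-1/d$. Let $X^t$ be the Banach space of functions $u\in W^{2,t}_{loc}(\RR^d)$, taken modulo constants, for which
$$
\|u\|_{X^t}=\|\nabla u\|_t+\|D^2u\|_t<+\infty .
$$
An intersection of spaces carries the sum of their norms.

\begin{proposition}
\label{prop:main}
Let \eqref{eq:split}-\eqref{eq:hyp} hold with $r,s\leq d$, and let $1<q<d$. For every $f\in L^q\cap L^{q^*}$, the equation $Lu=f$ has exactly one solution in $X^{q^*}$. It satisfies
\begin{equation}
\label{eq:main}
\|D^2u\|_{q^*}+\|\nabla u\|_{q^*}\leq C\left(\|f\|_q+\|f\|_{q^*}\right),
\end{equation}
where $C$ depends only on $q$, $d$ and the coefficients.
\end{proposition}

\begin{remark}[On the statement in \cite{BLL}]
The arXiv version of \cite{BLL} assumes $r,s<d$, and it differs from the above in two further respects.

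First, it includes $q=1$, where the assertion is false. Take $L=-\Delta$ and $f\in C_c^\infty$ with $\int f\neq0$. Let $\phi\in C_c^\infty$ equal $1$ on the unit ball. For large $R$, any solution satisfies
$$
\Big|\int f\Big|=\Big|\int\nabla u\cdot\nabla\big(\phi(\cdot/R)\big)\Big|\leq\|\nabla\phi\|_d\,\|\nabla u\|_{L^{1^*}(|x|>R)},
$$
so $\nabla u\notin L^{1^*}$. Second, its existence clause reads $D^2u\in L^q$. This is a misprint, as Remark 4 of \cite{BLL} shows. The estimate and the uniqueness proof there are set in $X^{q^*}$, where the only affine functions are the constants.

According to \cite{HM}, an erratum to \cite{BLL}, which we have not consulted, excludes the endpoint and adds the centering condition \eqref{eq:center} below. Proposition~\ref{prop:main} does not require that condition.
\end{remark}

We use four classical facts. In them, $M$ stands for $L$ or $L_0$, $1<t<+\infty$, and $Q=(0,1)^d$.

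\begin{itemize}
\item[(A)] \emph{Interior estimate} \cite[Theorem 9.11]{GT}. For $v\in W^{2,t}_{loc}$ and $R>0$,
$$
\|v\|_{W^{2,t}(B_R)}\leq C_R\left(\|Mv\|_{L^t(B_{2R})}+\|v\|_{L^t(B_{2R})}\right).
$$
\item[(B)] \emph{Maximum principle.} Let $\lambda\geq0$. If $v\in W^{2,t}_{loc}$ solves $(M+\lambda)v=0$ and lies in $L^{t_1}+L^{t_2}$ with $1\leq t_1,t_2<+\infty$, then $v=0$. Indeed, $v$ is $C^2$ and $|v(x)|\leq C\|v\|_{L^1(B_1(x))}$ by \cite[Theorems 9.19 and 9.20]{GT}, so $v$ tends to $0$ at infinity.
\item[(C)] \emph{Resolvent} \cite[Section 11.6]{Krylov}. For $\lambda>0$, $M+\lambda$ is an isomorphism from $W^{2,t}(\RR^d)$ onto $L^t$. By (B), the inverses for two values of $t$ agree where both are defined.
\item[(D)] \emph{The torus.} Every periodic $U\in W^{2,t}_{loc}$ satisfies
$$
\|\nabla U\|_{W^{1,t}(Q)}\leq C\|L_0U\|_{L^t(Q)} .
$$
This is the usual consequence of (A), Rellich's theorem and the strong maximum principle. Moreover, there is a periodic, H\"older continuous function $m_{per}>0$ of mean one such that $\int m_{per}L_0\phi=0$ for all $\phi\in C_c^\infty$, hence for all $\phi\in W^{2,1}(\RR^d)$. See \cite[Chapter 3]{BLP}, and \cite{BS} or \cite[Section 2]{JZ} for H\"older coefficients.
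\end{itemize}

\noindent{\bf Proof of Proposition~\ref{prop:main}}

Steps 1 and 2 invert $L_0$. Steps 3 and 4 add the defect.

\medskip

\noindent{\it Step 1: lattice differences.} For $z\in\ZZ^d$, let $\delta_zv=v(\cdot+z)-v$. This operator commutes with $L_0$, and $\|\delta_zv\|_t\leq|z|\,\|\nabla v\|_t$. Let $G_\lambda=(L_0+\lambda)^{-1}$. We show that, for every $1<q<d$ and $f\in C_c^\infty$,
\begin{equation}
\label{eq:diff}
\|\delta_zG_\lambda f\|_{q^*}\leq C\|f\|_q .
\end{equation}
Here and below, the constants may depend on $z$ and on the exponents, but not on $\lambda>0$.

Let $g\in C_c^\infty$ and $v=G_\lambda g$. For $1<\gamma<+\infty$, put
$$
\kappa=\frac{\gamma d}{d-2},\qquad E=\int_{\{v\neq0\}}|v|^{\gamma-2}|\nabla v|^2,\qquad J=\int m_{per}\,g\,|v|^{\gamma-2}v .
$$
We have the energy inequality
\begin{equation}
\label{eq:energy}
\lambda\|v\|_\gamma^\gamma+\|v\|_\kappa^\gamma+E\leq CJ .
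\end{equation}
To see this, let $F(y)=\big((y^2+\eta)^{\gamma/2}-\eta^{\gamma/2}\big)/\gamma$ with $\eta>0$. By (C), $v$ is bounded and lies in $W^{2,2}$, so $F(v)\in W^{2,1}$. Taking $\phi=F(v)$ in (D) gives
$$
\int m_{per}\left(\lambda vF'(v)+F''(v)\,a^{per}\nabla v\cdot\nabla v\right)=\int m_{per}\,g\,F'(v).
$$
Since $F''(y)\geq\min(1,\gamma-1)(y^2+\eta)^{\gamma/2-1}$, the left-hand side also controls the Dirichlet integral of $(v^2+\eta)^{\gamma/4}-\eta^{\gamma/4}\in H^1$. Sobolev's inequality for this function and Fatou's lemma as $\eta\to0$ give \eqref{eq:energy}.

\smallskip

\emph{Case $1<q\leq 2d/(d+2)$.} Take $g=f$ and $\kappa=(q^*)^*$, so that $1<\gamma\leq2$. Then
$$
\frac1q+\frac{\gamma-1}{\kappa}=1,\qquad \frac12+\frac{1-\gamma/2}{\kappa}=\frac1{q^*}.
$$
H\"older's inequality and \eqref{eq:energy} yield
$$
J\leq C\|f\|_q\|v\|_\kappa^{\gamma-1}\leq C\|f\|_q\,J^{1-1/\gamma},\qquad
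\|\nabla v\|_{q^*}\leq E^{1/2}\|v\|_\kappa^{1-\gamma/2}\leq CJ^{1/\gamma}.
$$
Thus $\|\nabla G_\lambda f\|_{q^*}\leq C\|f\|_q$, which implies \eqref{eq:diff}.

\smallskip

\emph{Case $2\leq q<d$.} Take $g=\delta_zf$, so that $v=\delta_zG_\lambda f$. Take $\kappa=q^*$, so that $\gamma\geq2$ and $\frac12+\frac{\gamma/2-1}{\kappa}=\frac1{q'}$. Since $m_{per}$ is periodic, we can move the difference off $f$:
\begin{align*}
J=\int m_{per}\,f\,\delta_{-z}\big(|v|^{\gamma-2}v\big)
&\leq C\|f\|_q\,\big\|\nabla\big(|v|^{\gamma-2}v\big)\big\|_{q'}\\
&\leq C\|f\|_q\,E^{1/2}\|v\|_\kappa^{\gamma/2-1}\leq C\|f\|_q\,J^{1-1/\gamma}.
\end{align*}
Hence $\|v\|_{q^*}\leq CJ^{1/\gamma}\leq C\|f\|_q$, which is \eqref{eq:diff}.

\smallskip

The remaining values of $q$ follow from the Riesz-Thorin theorem applied to $\delta_zG_\lambda$.

\medskip

\noindent{\it Step 2: the periodic operator.} Write $p=q^*$ and $Z=\{-1,0\}^d$. Choose $\chi\in C_c^\infty((-1,1)^d)$ with $\sum_{z\in\ZZ^d}\chi(\cdot+z)=1$. For $u\in W^{2,p}(\RR^d)$, the function $U=\sum_{z\in\ZZ^d}(\chi u)(\cdot+z)$ is periodic, and
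$$
U-u=\sum_{z\in Z}\chi(\cdot+z)\,\delta_zu\quad\text{on }Q .
$$
Applying (D) to $U$, we obtain
$$
\|\nabla u\|_{W^{1,p}(Q)}\leq C\|L_0u\|_{L^p(Q)}+C\sum_{z\in Z}\|\delta_zu\|_{W^{2,p}(Q)} .
$$
We sum the $p$-th powers of this inequality over the lattice translates of $u$. By (C) we have $\|\delta_zu\|_{W^{2,p}}\leq C\|(L_0+1)\delta_zu\|_p$, and therefore
\begin{equation}
\label{eq:cell}
\|u\|_{X^p}\leq C\|L_0u\|_p+C\sum_{z\in Z}\|\delta_zu\|_p .
\end{equation}

Now take $f\in C_c^\infty$ and $u_\lambda=G_\lambda f$. Inequality \eqref{eq:energy} with $\gamma=p$ gives $\lambda\|u_\lambda\|_p\leq C\|f\|_p$, so $\|L_0u_\lambda\|_p\leq C\|f\|_p$. By \eqref{eq:diff} and \eqref{eq:cell}, $u_\lambda$ satisfies \eqref{eq:main} for every $1<q<d$, uniformly in $\lambda$. By the case $q^*=2$ and Sobolev's inequality, $u_\lambda$ is bounded in $L^{2^*}$. A weak limit point as $\lambda\to0$ thus solves $L_0u=f$ and satisfies \eqref{eq:main} for every $1<q<d$.

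Solutions in $X^p$ are unique. Indeed, if $u\in X^p$ and $L_0u=0$, then each $\delta_zu$ is a solution that lies in $L^p$, so it vanishes by (B). Hence $\nabla u$ is periodic and in $L^p$, and so it is zero.

By density, every $f\in L^q\cap L^p$ therefore has a unique $Sf\in X^p$ with $L_0Sf=f$. More precisely, for $1<\theta\leq q$ the space $Y_\theta=L^\theta\cap L^p$ embeds in $L^{\theta^*}\cap L^q$, and so
\begin{equation}
\label{eq:S}
S:Y_\theta\longrightarrow X^{\theta^*}\cap X^p\quad\text{is bounded.}
\end{equation}

\medskip

\noindent{\it Step 3: $I+KS$ is Fredholm of index zero on each $Y_\theta$.} The defects $\tilde a$, $\tilde b$ lie in $L^d$. Being uniformly continuous, they also tend to $0$ at infinity. H\"older's inequality gives, for $R\geq0$,
\begin{equation}
\label{eq:tail}
\|Ku\|_{(L^\theta\cap L^p)(|x|>R)}\leq\omega(R)\,\|u\|_{X^{\theta^*}\cap X^p},\qquad \omega(R)\mathop{\longrightarrow}_{R\to+\infty}0 .
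\end{equation}
In particular, $KS$ is bounded on $Y_\theta$.

Let $W=W^{2,\theta}(\RR^d)\cap W^{2,p}(\RR^d)$. For $h\in W$, uniqueness gives $SL_0h=h$ in $X^p$. Hence
$$
(I+KS)(L_0+1)h=(L_0+1)h+Kh+KSh=(L+1)h+KSh,
$$
which is \eqref{eq:key}. By (C), $L_0+1$ and $L+1$ are isomorphisms from $W$ onto $Y_\theta$. It thus suffices to check that $KS:W\to Y_\theta$ is compact.

Let $h_n$ be bounded in $W$, and let $u_n=Sh_n$, normalized by $\int_Qu_n=0$. By \eqref{eq:S} and Poincar\'e's inequality, $u_n$ is bounded in $W^{2,p}_{loc}$. By Rellich's theorem, $h_n$ and $u_n$ both converge in $L^p_{loc}$ along a subsequence. As $L_0u_n=h_n$, (A) shows that $u_n$ converges in $W^{2,p}_{loc}$. So $Ku_n$ converges in $L^p_{loc}$, and by \eqref{eq:tail} it converges in $Y_\theta$.

\medskip

\noindent{\it Step 4: conclusion.} Choose $1<\theta\leq q$ with $\theta<d/2$. Suppose that $g\in Y_\theta$ and $(I+KS)g=0$. Then $u=Sg$ solves $Lu=0$, and $\nabla u\in L^{\theta^*}$ with $\theta^*<d$. By Sobolev's inequality, $u$ minus a constant lies in $L^{(\theta^*)^*}$. By (B), $u$ is constant, so $g=L_0u=0$. By Step 3, $I+KS$ is onto $Y_\theta$.

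On $Y_q$, the range of $I+KS$ is closed and contains the dense subspace $Y_\theta$. The operator is therefore onto $Y_q$. Its index being zero, it is an isomorphism of $Y_q$. Consequently
$$
u=S(I+KS)^{-1}f
$$
solves $Lu=f$ and satisfies \eqref{eq:main}.

Finally, let $u\in X^p$ solve $Lu=0$. Then $g=L_0u=-Ku$ lies in $Y_q$, and $u=Sg$ by Step 2. Thus $(I+KS)g=0$, so $g=0$ and $u$ is constant.\hfill$\diamondsuit$

\medskip

\begin{remark}
\label{rk:two}
Being injective on $Y_q$, the operator $I+KS$ is injective, hence bijective, on every $Y_\theta$ with $1<\theta\leq q$. So if $f\in L^\theta\cap L^{q^*}$, the solution lies in $X^{\theta^*}\cap X^{q^*}$.
\end{remark}

\begin{remark}[On the critical exponent]
The case $\max(r,s)=d$ is obtained in \cite[Remark 2]{BLL} only for $q<d/2$. The condition $s\leq d$ cannot be relaxed. Take $L=-\Delta+\tilde b\cdot\nabla$ with $\tilde b=d\,x/(1+|x|^2)$, which lies in $L^s$ for all $s>d$. With $\rho=(1+|x|^2)^{-d/2}$ we have $\rho\,Lu=-\div(\rho\nabla u)$. Hence $\int\rho\,Lu=0$ for all $u\in X^{q^*}$, and $L$ is not onto.
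\end{remark}

We turn to the corrector. From now on we assume $r,s<d$, and we fix an exponent
\begin{equation}
\label{eq:sigma}
1<\sigma<d,\qquad \sigma\geq\max(r,s).
\end{equation}
Under the centering condition
\begin{equation}
\label{eq:center}
\int_Qm_{per}\,b^{per}=0,
\end{equation}
the equation $L_0w=-b^{per}\cdot\xi$ has, for each $\xi\in\RR^d$, a periodic $C^2$ solution $w_{\xi,per}$, by the Fredholm alternative on the torus and Schauder theory.

\begin{corollary}
\label{cor:corrector}
Assume \eqref{eq:split}-\eqref{eq:hyp}, \eqref{eq:sigma} and \eqref{eq:center}. For each $\xi\in\RR^d$ there is exactly one $\tilde w_\xi\in X^{\sigma^*}$ such that $w_\xi=w_{\xi,per}+\tilde w_\xi$ solves $Lw_\xi=-b\cdot\xi$. Moreover, $w_\xi(x)/|x|\to0$ at infinity.
\end{corollary}

\noindent{\bf Proof of Corollary~\ref{cor:corrector}}
The equation amounts to $L\tilde w_\xi=-\tilde b\cdot\xi-Kw_{\xi,per}$, whose right-hand side lies in $L^\sigma\cap L^\infty$. We apply Proposition~\ref{prop:main} with $q=\sigma$. By Remark~\ref{rk:two}, $\nabla\tilde w_\xi\in L^t$ for some finite $t>d$. Morrey's inequality then gives $|\tilde w_\xi(x)-\tilde w_\xi(0)|\leq C|x|^{1-d/t}$.\hfill$\diamondsuit$

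\section{Existence of the invariant measure}
\label{sec:adjoint}

We now solve $L^*m=0$, meaning that $\int m\,L\phi=0$ for all $\phi\in C_c^\infty$. We use the local theory of this equation for H\"older coefficients; see \cite{Sjogren} and \cite[Sections 2 and 3]{BS}. Every solution $\rho\in L^1_{loc}$ satisfies
\begin{equation}
\label{eq:adjreg}
\|\rho\|_{C^{0,\beta}(B_1(x))}\leq C\|\rho\|_{L^1(B_2(x))}
\end{equation}
with $\beta>0$ and $C$ independent of $x$, and nonnegative solutions obey Harnack's inequality.

As in \cite{BLL}, existence comes from duality. Define $q\in(1,d)$ by $q^*=\sigma'$, so that $q'=\sigma^*$. By Proposition~\ref{prop:main} and H\"older's inequality, the linear form
$$
f\longmapsto-\int m_{per}\,KL^{-1}f
$$
is bounded on $L^q\cap L^{q^*}$. It is therefore represented by some $\tilde m\in L^{\sigma^*}+L^\sigma$. Taking $f=L\phi$ and using (D), we get $\int\tilde m\,L\phi=-\int m_{per}L\phi$. So $m=m_{per}+\tilde m$ solves $L^*m=0$. By \eqref{eq:adjreg}, $\tilde m$ is bounded and uniformly H\"older continuous. Hence it lies in $L^{\sigma^*}$ and tends to $0$ at infinity.

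Positivity and uniqueness rest on a maximum principle for the adjoint equation (compare \cite{Bauman}): \emph{a solution $\rho$ that is nonnegative outside a ball $B_R$ is nonnegative everywhere.} To prove it, let $0\leq f\in C_c^\infty(B_R)$ with $f\not\equiv0$. Solve $L\phi=f$ in $B_{R+1}$ with zero boundary values. By the strong maximum principle, $\mu=\inf_{B_R}\phi>0$. Take $F$ smooth and convex, with $F=0$ on $(-\infty,\mu/4]$ and $F'=1$ on $[\mu/2,+\infty)$. Then $F(\phi)\in C^2_c(B_{R+1})$ is an admissible test function, and
$$
\int\rho f=\int\rho\,F''(\phi)\,a\nabla\phi\cdot\nabla\phi\geq0,
$$
because $F''(\phi)$ vanishes on $B_R$. This proves the principle.

Since $m\geq\frac12\min m_{per}$ outside a ball, the principle gives $m\geq0$, and Harnack's inequality gives $\inf m>0$. If $\rho\in L^{\sigma^*}$ solves $L^*\rho=0$, it tends to $0$ at infinity by \eqref{eq:adjreg}. Then $\eta m\pm\rho\geq0$ for every $\eta>0$, so $\rho=0$. We have proved the following.

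\begin{corollary}
\label{cor:measure}
Assume \eqref{eq:split}-\eqref{eq:hyp} and \eqref{eq:sigma}. The equation $L^*m=0$ has exactly one solution of the form $m=m_{per}+\tilde m$ with $\tilde m\in L^{\sigma^*}$. It is bounded and uniformly H\"older continuous, and $\inf m>0$.
\end{corollary}

\section{Application to homogenization}
\label{sec:homog}

The last stage of \cite{BLL} is unchanged, and we only recall it. Assume \eqref{eq:center} and $\sigma<d/2$. The field $V_j=\partial_i(m\,a_{ij})+m\,b_j$ is divergence free by Corollary~\ref{cor:measure}. Section 4 of \cite{BLL} constructs a skew-symmetric matrix $\mathcal B$ with $\partial_i\mathcal B_{ij}=V_j$, which is periodic up to a term in $L^{(\sigma^*)^*}$. With $\mathcal A=m\,a-\mathcal B$, equation \eqref{eq:eps} becomes
$$
-\div\big(\mathcal A(x/\varepsilon)\nabla u^\varepsilon\big)=m(x/\varepsilon)\,f .
$$
The matrix $\mathcal A$ is elliptic and is a local perturbation of a periodic matrix. For the homogenization of such operators we refer to \cite{cpde,BLL1,BJL}.

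\end{document}
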